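# Decomposing Permutation Automata: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic finite automaton (DFA) is composite if its language is an intersection of languages of DFAs with fewer states. Jecker, Mazzocchi and Wolf showed that, for permutation DFAs, this property is in NP and is fixed-parameter tractable in the number $k$ of rejecting states, with running time $\mathcal O(2^kk^2\cdot|\mathcal A|)$. Their proof starts from a theorem of Kupferman and Mosheiff that turns arbitrary factors into permutation DFAs, and then converts the factors a second time. We give a short proof that relies on no earlier result. Both conversions are replaced by one step: choosing a word that maximises a sum of cardinalities.

## 1 Introduction

To check a specification given as a conjunction, it is enough to check each conjunct. It is therefore natural to ask when a finite automaton is a conjunction of smaller ones. A DFA $\mathcal A$ is *composite* if $L(\mathcal A)=\bigcap_{i=1}^t L(\mathcal B_i)$ for some DFAs $\mathcal B_i$ that all have fewer states than $\mathcal A$. This leads to the following problem.

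> **DFA Decomp**
> Given: a DFA $\mathcal A$.
> Question: Is $\mathcal A$ composite?

We consider *permutation* DFAs, in which every letter permutes the states. The difficulty is that the $\mathcal B_i$ are arbitrary: there may be many of them, and their letters need not act as permutations.

**Example.** Let $\mathcal A_6$ be the DFA over $\{a\}$ that counts modulo 6, starts in 0, and accepts in the states 2 and 4. It accepts the words whose length is even and not divisible by 3. These two conditions can be checked with two and three states respectively, so $\mathcal A_6$ is composite.

**Related work.** The problem is due to Kupferman and Mosheiff [6], who placed it in EXPSPACE, and in PSPACE for permutation DFAs. After lower bounds by Spenner [9] and Ruszil [7], a recent preprint of Delb et al. [2] shows that the general problem is EXPSPACE-complete. Efficient algorithms exist for unary DFAs [4], finite languages [8] and ideals [1].

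For permutation DFAs, the NP and FPT bounds are the main theorem of Jecker, Mazzocchi and Wolf [5], and theirs is the only earlier proof we know. It has four stages:

1. The factors are replaced by permutation DFAs, by citing [6, Theorem 7.4].
2. These are replaced by *orbit-DFAs*, whose states are sets of states of $\mathcal A$.
3. Decomposability into orbit-DFAs is expressed as a condition on each rejecting state.
4. This condition is tested.

**Contribution.** We go directly from an arbitrary decomposition to the condition on rejecting states, without building any intermediate automaton.

**Section 3:** We prove the theorem of [5] from the definitions (Theorem 1). This includes its linear dependence on $|\mathcal A|$, whereas the test analysed in [5, Lemma 8] is quadratic. We also recover the fact that a prime number of states prevents decomposition (Theorem 2).

**Section 4:** We show that the first stage above, as it is worded in [5], fails for individual factors, and that our argument provides a valid substitute.

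Several ingredients come from [5]: the criterion of Lemma 3, the proof that it is sufficient, the idea of linking states of $\mathcal A$ to states of a factor, and the counting identity (2). What we add is the maximisation that proves the criterion necessary, and the use of (2) to bound the running time. Extremal arguments of this kind are familiar from synchronising automata, for instance Friedman's sets of maximal weight [3].

## 2 Definitions

**Deterministic finite automata.** Let $\mathcal A=\langle\Sigma,Q,q_I,\delta,F\rangle$ be a DFA with a total transition function. We write $q\cdot w$ for the state reached from $q$ on the word $w$, and $U\cdot w=\{q\cdot w\mid q\in U\}$ for $U\subseteq Q$. The set of *rejecting* states is $R=Q\setminus F$. Throughout, $n=|\mathcal A|=|Q|$ and $k=|R|$. Running times refer to the usual random-access model.

**Composite DFAs.** A *decomposition* of $\mathcal A$ is a non-empty finite family of DFAs, called *factors*, that each have fewer than $n$ states and whose languages have intersection $L(\mathcal A)$. The DFA $\mathcal A$ is *composite* if it has a decomposition, and *prime* otherwise.

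A DFA with an unreachable state is composite, and a DFA with $k=0$ is composite exactly when $n\ge2$. Both cases are recognised in linear time. From now on we assume that $k\ge 1$ and, as in [5], that all states are reachable.

**Permutation DFAs.** In a *permutation DFA*, each map $q\mapsto q\cdot a$ with $a\in\Sigma$ is a bijection. Every word $w$ then acts as a permutation, so $|U\cdot w|=|U|$, and some power $\bar w$ of $w$ acts as the inverse permutation. In particular, every state can return to $q_I$, so every state is reachable from every other.

**Orbits.** The *orbit* of $U\subseteq Q$ is $\mathcal C_U=\{U\cdot w\mid w\in\Sigma^*\}$. If $q_I\in V\subseteq Q$, the *orbit-DFA* $\mathcal A^V$ has state set $\mathcal C_V$, initial state $V$ and transitions $W\mapsto W\cdot a$. Its accepting states are the sets that meet $F$. Since $q_I\cdot w\in V\cdot w$ for every word $w$, we have $L(\mathcal A)\subseteq L(\mathcal A^V)$.

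## 3 Decompositions of Permutation DFAs

Our goal is the following result.

**Theorem 1** ([5, Theorem 1]). *For permutation DFAs, Decomp is in NP. It is also fixed-parameter tractable in the number $k$ of rejecting states: it can be solved in time $\mathcal O(2^kk^2\cdot n|\Sigma|)$.*

Here $n|\Sigma|$ is the size of the transition table. The bound is written $\mathcal O(2^kk^2\cdot|\mathcal A|)$ in [5], where the cost of looping over the letters is not counted. We do not assume that the alphabet is fixed.

Say that a set $U$ *covers* a state $q$ if
$$q\in U\subseteq R\qquad\text{and}\qquad|\mathcal C_U|<n .$$
In $\mathcal A_6$, the sets $\{1,3,5\}$ and $\{0,3\}$ have orbits of sizes 2 and 3, and together they cover all the rejecting states. The proof of Theorem 1 consists of two steps:

- a permutation DFA is composite exactly when all its rejecting states are covered (Lemma 3);
- the inequality $|\mathcal C_U|<n$ can be tested in time $\mathcal O(k^2n|\Sigma|)$ (Lemma 4).

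The same two steps give a second result of [5].

**Theorem 2** ([5, Theorem 2]). *A permutation DFA with a prime number of states, some accepting and some rejecting, is prime.*

### 3.1 Proof of Theorem 1

**Lemma 3.** *A permutation DFA $\mathcal A$ is composite if and only if each of its rejecting states is covered by some set.*

*Proof.* Suppose that $\mathcal B_1,\dots,\mathcal B_t$ is a decomposition of $\mathcal A$. For each $i$ and each word $w$, let
$$X_i(w)=\{\,q_I\cdot u\mid u\in\Sigma^*,\ \mathcal B_i\text{ reaches the same state on }u\text{ as on }w\,\}.$$
The definition gives three properties.

- **(a)** The map $X_i$ takes at most $|\mathcal B_i|<n$ values, since $X_i(w)$ depends only on the state that $\mathcal B_i$ reaches on $w$.
- **(b)** We have $q_I\cdot w\in X_i(w)$. If $\mathcal B_i$ rejects $w$, then $X_i(w)\subseteq R$, since each $u$ above is rejected by $\mathcal B_i$ and hence by $\mathcal A$.
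- **(c)** We have $X_i(w)\cdot v\subseteq X_i(wv)$ for every word $v$, since $\mathcal B_i$ is deterministic.

Choose a word $z$ that maximises $\sum_{i=1}^t|X_i(z)|$, an integer bounded by $tn$. For all $i$ and $v$, property (c) gives $|X_i(zv)|\ge|X_i(z)\cdot v|=|X_i(z)|$. By maximality, none of these inequalities is strict. Hence
$$X_i(z)\cdot v=X_i(zv)\qquad\text{for all }i\text{ and all }v\in\Sigma^*. \tag{1}$$

Now let $q\in R$, and choose $v$ with $q_I\cdot zv=q$. Since $\mathcal A$ rejects $zv$, so does some $\mathcal B_i$. Let $U=X_i(zv)$. By (b), $q\in U\subseteq R$. By (1), $U\cdot v'=X_i(z)\cdot vv'=X_i(zvv')$ for every word $v'$, so $|\mathcal C_U|<n$ by (a). Thus $U$ covers $q$.

Conversely, suppose that all rejecting states are covered. Let $w\notin L(\mathcal A)$, let $U$ cover $q_I\cdot w$, and set $V=U\cdot\bar w$. Then $q_I\in V$ and $V\cdot w=U\subseteq R$, so $\mathcal A^V$ rejects $w$. Moreover, $\mathcal C_V\subseteq\mathcal C_U$, so $\mathcal A^V$ has fewer than $n$ states. There are finitely many orbit-DFAs, and each accepts all of $L(\mathcal A)$. Therefore those with fewer than $n$ states form a decomposition. ∎

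**Lemma 4.** *Given a permutation DFA $\mathcal A$ and a non-empty set $U\subseteq R$, one can decide whether $|\mathcal C_U|<n$ in time $\mathcal O(k^2n|\Sigma|)$.*

*Proof.* Each word $w$ permutes $\mathcal C_U$, and maps the members containing a state $p$ onto those containing $p\cdot w$. As the states are mutually reachable, they all lie in the same number $\lambda$ of members of $\mathcal C_U$. Counting the pairs $(p,W)$ with $p\in W\in\mathcal C_U$ gives
$$|\mathcal C_U|\cdot|U|=\lambda\cdot n. \tag{2}$$
Thus $|\mathcal C_U|<n$ if and only if $\lambda<|U|$.

Explore $\mathcal C_U$ by breadth-first search from $U$, keeping for each state a list of pointers to the discovered sets that contain it. Answer *no* as soon as a list reaches length $|U|$, and *yes* if the search ends without this happening. This decides whether $\lambda<|U|$.

The $n$ lists never exceed length $|U|\le k$, and each discovered set appears in $|U|$ of them. Hence at most $n$ sets are discovered, and at most $n|\Sigma|$ successors are computed. To see whether a successor $W$ is new, compare it with the at most $k$ sets in the list of one of its elements. Each comparison takes time $\mathcal O(k)$ if the elements of $W$ are temporarily marked in an array indexed by $Q$. So each successor costs $\mathcal O(k^2)$. ∎

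Theorem 1 follows. The NP algorithm guesses, for each $q\in R$, a set $U$ with $q\in U\subseteq R$, and checks it with Lemma 4. The deterministic algorithm applies Lemma 4 once to each of the $2^k-1$ non-empty subsets of $R$, and accepts if the subsets that pass have union $R$. Both are correct by Lemma 3, and the second runs in time $\mathcal O(2^kk^2\cdot n|\Sigma|)$. ∎

### 3.2 Proof of Theorem 2

As in [5], we use (2). Every non-empty $U\subseteq R$ satisfies $0<|U|<n$, so the prime $n$ divides $|\mathcal C_U|$. Hence no rejecting state is covered, and $\mathcal A$ is prime by Lemma 3. ∎

## 4 Discussion

The proofs above are complete. We close by explaining why they treat all the factors at once, and by noting an open question.

**Factors cannot be replaced one at a time.** Lemma 4 of [5] states that for each factor $\mathcal B$ of a permutation DFA $\mathcal A$, there is a permutation DFA $\mathcal B'$ with $|\mathcal B'|\le|\mathcal B|$ and $L(\mathcal A)\subseteq L(\mathcal B')\subseteq L(\mathcal B)$. This wording is too strong. (We make no claim about the original statement in [6].)

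Indeed, let $\mathcal B$ be the two-state DFA accepting the non-empty words over $\{a\}$. It can be added to any decomposition of $\mathcal A_6$. In a permutation DFA $\mathcal B'$ with at most two states, $aa$ acts as the identity. So if $\mathcal B'$ accepts $aa\in L(\mathcal A_6)$, it also accepts the empty word, which $\mathcal B$ rejects.

The obstacle is that a factor may behave differently at the start of its run. Reading the common prefix $z$ removes this behaviour from all factors simultaneously. It also yields the following statement about whole decompositions. Since orbit-DFAs of a permutation DFA are permutation DFAs, this statement suffices for Corollary 6 and Lemma 12 of [5].

**Proposition 5.** *If $\mathcal B_1,\dots,\mathcal B_t$ is a decomposition of a permutation DFA $\mathcal A$, then $\mathcal A$ has a decomposition $\mathcal A^{V_1},\dots,\mathcal A^{V_t}$ with $|\mathcal A^{V_i}|\le|\mathcal B_i|$ for all $i$.*

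*Proof.* We keep the notation of Lemma 3. By (1), every extension of $z$ also maximises the sum, so we may assume that $q_I\cdot z=q_I$. Let $V_i=X_i(z)$. Then $q_I\in V_i$ by (b), and $|\mathcal A^{V_i}|\le|\mathcal B_i|$ by (1) and (a). If $\mathcal A$ rejects $v$, then it rejects $zv$, and so does some $\mathcal B_i$. Hence $V_i\cdot v=X_i(zv)\subseteq R$, and $\mathcal A^{V_i}$ rejects $v$. ∎

**The exact complexity.** By Lemma 3, all that is needed to solve Decomp for permutation DFAs is to decide whether a given state belongs to a subset of $R$ with a small orbit. We do not know whether this can be done in polynomial time.
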